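\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
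\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}

\title[Local wall-crossing via Brouwer's theorem]{Local wall-crossing for cscK metrics via Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sektnan and Tipler proved that, under cohomological vanishing assumptions, a small deformation of a cscK manifold has a cscK metric in a nearby K\"ahler class exactly when it is $K$-polystable in that class. We give a short proof, in which the metric is obtained from the implicit function theorem and Brouwer's fixed point theorem. It uses neither a moment map for the perturbed classes nor a gradient flow. The resulting criterion is uniform in the deformation and in the class, and it involves finitely many Futaki invariants for any automorphism group.
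\end{abstract}

\maketitle

\section{Introduction}

A basic problem on a compact K\"ahler manifold is to decide which K\"ahler classes contain a metric of constant scalar curvature (a cscK metric). According to the Yau--Tian--Donaldson conjecture, the answer should be given by a stability condition. Versions of this correspondence have recently been established (see \cite{BJ,DZ,Tru}). They ask for uniform positivity over an infinite collection of degenerations, singular ones included.

Close to a known cscK manifold $(X_0,\om)$, one expects that much less has to be checked. LeBrun and Simanca showed that existence is an open condition in the absence of holomorphic vector fields (\cite{LS}). When there are vector fields and the class is kept fixed, the small deformations that remain cscK are the $K$-polystable ones, by work of Br\"onnle, Sz\'ekelyhidi and Ortu (\cite{Br,Sz,Or}). Sektnan and Tipler (\cite{ST}) allowed the complex structure and the class to move together. The purpose of this note is to give a simpler proof of their theorem, in the following form.

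\begin{theorem}\label{thm:main}
Let $(X_0,\om)$ be a compact cscK manifold with underlying smooth manifold $M$, such that $h^{0,1}(X_0)=h^{0,2}(X_0)=0$ and $H^2(X_0,TX_0)=0$. There is a neighbourhood $U$ of $[\om]$ in $H^2(M,\R)$ with the following property. For every sufficiently small polarised deformation $(X,[\om])$ of $(X_0,[\om])$, there are a space $\fs$ of holomorphic vector fields on $X_0$ and holomorphic vector fields $v_1,\dots,v_\ell$ on $X_0$ such that, for all $\ka\in U$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ admits a cscK metric in $\ka$;
\item $(X,\ka)$ is $K$-polystable;
\item $\Fut_\ka(X_0,\cdot)$ vanishes on $\fs$, and $\Fut_\ka(X_0,v_j)>0$ for $j=1,\dots,\ell$.
\end{enumerate}
\end{theorem}

Taking $\ka=[\om+\ep\alpha]$ gives \cite[Theorem 1.1]{ST}, with the same notion of $K$-polystability (see Section \ref{sec:stability}). Condition (iii) has the form of the criterion made explicit in \cite[Section 5.4]{ST} for abelian automorphism groups. Here the group is arbitrary, and $U$ depends neither on $X$ nor on a direction $\alpha$.

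Let us recall how the theorem is proved in \cite{ST}. Hodge theory on manifolds with boundary is used to represent the new class by a closed $(1,1)$-form on the total space of the Kuranishi family. A theorem of Dervan and Hallam (\cite{DH}) then identifies the obstruction to the cscK equation with a moment map for a Weil--Petersson metric on the base. A zero is found through a local convexity theorem in the abelian case. In general it is found through Luna's slice theorem and the convergence and asymptotics of the moment map flow, following \cite{Or,OS1}. The recent work \cite{OS2} on fibrations also relies on \cite{DH} and on the flow; for bundles, see the local Kempf--Ness theorem in \cite{Del}.

Our observation is that the obstruction does not have to be a moment map. The proof has two steps. In Section \ref{sec:reduction} we solve the equation modulo the kernel of the Lichnerowicz operator, on each fibre separately. This leaves an obstruction map $\mu_\ka$, of which we record three properties. It is equivariant, it computes a Futaki invariant of $X_0$ at fixed points, and its leading term for $\ka=[\om]$ is the standard quadratic one. In Section \ref{sec:solving} we show that these properties are enough. If $X$ corresponds to the point $b$ of the Kuranishi space and (iii) holds, then a suitable extension of $\xi\mapsto\mu_\ka(e^{i\xi}\cdot b)$ cannot point inwards on large spheres. By Brouwer's theorem it has a zero. This step uses only linear algebra and calculus, and it treats all groups and all stabilisers at once. The case of a fixed class is not assumed.

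\begin{remark}
Several ingredients are borrowed. Reductions by the implicit function theorem go back to \cite{LS,Br,Sz}. The quadratic expansion and the test configurations are those of \cite{Sz}, and Lemma \ref{lem:zero} is a variant of the projection argument of \cite{OS1} used in \cite{ST}. The idea of computing the criterion on $X_0$ appears in \cite{ST}, where it is credited to Dervan and Stoppa. The first two properties of $\mu_\ka$ say essentially that it is an abstract moment map in the sense of Karshon (\cite{Kar,GGK}), and (iii) is a form of King's stability with respect to a character (\cite{King}). Topological arguments for solving balancing conditions are familiar from Hersch (\cite{Her}) and Bourguignon--Li--Yau (\cite{BLY}). What we believe to be new is Proposition \ref{prop:brouwer} and its use in place of the moment map machinery.
\end{remark}

\begin{remark}
The implication (i)$\Rightarrow$(ii) is a general fact, unrelated to deformations, which \cite{ST} quotes from the literature. For irrational classes several notions of polystability are in use (see \cite{SD}). For completeness, Appendix \ref{sec:appendix} derives the exact version we need from \cite{BDL}. The appendix plays no role in the construction of the metrics.
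\end{remark}

\section{Scalar curvature, stability and deformations}
\label{sec:background}

This section fixes conventions and collects standard material. Throughout, $M$ is compact and connected of real dimension $2n$, with $b_1(M)=0$, and $dd^c=2i\partial\bar\partial$.

\subsection{The Futaki invariant}

Let $(J,\om)$ be a K\"ahler structure on $M$, with average scalar curvature $\hat s$. A vector field $u$ preserving $\om$ has a hamiltonian $h_u$, with $dh_u=-\iota_u\om$. If $u$ also preserves $J$, its Futaki invariant is
\[
\Fut_{[\om]}((M,J),u)=\int_M h_u\,(\scal(J,\om)-\hat s)\,\om^n .
\]
If $\om$ is cscK, the linearisation of $\phi\mapsto\scal(J,\om+dd^c\phi)$ at $0$ is $-L$, where the Lichnerowicz operator $L\geq0$ is elliptic and self-adjoint. Its kernel consists of the hamiltonians of holomorphic Killing fields, constants included (\cite{LS}).

Let $\cJ_\om$ be the space of $\om$-compatible almost complex structures, with complex structure $\dot J\mapsto J\dot J$. Symplectomorphisms act by push-forward, so the infinitesimal action is $u\cdot J=-\cL_uJ$. By the formula of Fujiki and Donaldson (\cite{Fuj,Don}), for any hamiltonian field $u$ and any path of integrable structures $J_t\in\cJ_\om$,
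\begin{equation}\label{eq:FD}
\frac{d}{dt}\int_M h_u\scal(J_t,\om)\,\om^n=2\,\big(J_t(u\cdot J_t),\dot J_t\big).
\end{equation}
Here $(\cdot,\cdot)$ is a fixed positive multiple of the real $L^2$-product. We need the following well-known consequence (compare \cite{Lej}).

\begin{lemma}\label{lem:futaki}
Let $(J_t,\om_t)$ be a smooth path of K\"ahler structures with $[\om_t]=\ka$, all invariant under a compact torus. For $u$ in the Lie algebra of this torus, $\Fut_\ka((M,J_t),u)$ is independent of $t$.
\end{lemma}

\begin{proof}
By the equivariant Moser lemma we may assume that $\om_t$ is constant. Now apply \eqref{eq:FD}, with $u\cdot J_t=0$.
\end{proof}

\subsection{$K$-polystability}\label{sec:stability}

As in \cite{ST}, only degenerations with smooth central fibre are considered.

\begin{definition}
A \emph{regular test configuration} for $(X,\ka)$ is a $\CC^*$-equivariant proper holomorphic submersion $\pi:\cY\to\CC$, with a class $\cA\in H^2(\cY,\R)$ that is K\"ahler on each fibre $Y_\tau$, such that $(Y_1,\cA|_{Y_1})\simeq(X,\ka)$. It is a \emph{product} if it is equivariantly isomorphic to $X\times\CC$ with a diagonal action. Its Donaldson--Futaki invariant is
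\[
\DF(\cY,\cA)=\Fut_{\cA|_{Y_0}}(Y_0,u),
\]
where $u$ generates the circle action. The pair $(X,\ka)$ is \emph{$K$-polystable} if $\DF\geq0$ for all regular test configurations, and $\DF>0$ for those that are not products.
\end{definition}

Up to the factor $n!$, this is the invariant of \cite{ST}, written with $h_u=-H_u$.

\begin{remark}\label{rem:form}
If $h^{0,2}(X)=0$, it makes no difference to ask that $\cA$ contain a closed $(1,1)$-form that is positive on the fibres. Indeed, all the fibres have $h^{0,2}=0$, so $H^2(\cY,\cO)=H^0(\CC,R^2\pi_*\cO)=0$ and $\cA$ contains a closed real $(1,1)$-form. One makes it positive on the fibres by adding $dd^c$ of potentials defined near each fibre, patched by a partition of unity on $\CC$.
\end{remark}

\subsection{The Kuranishi family}\label{sec:kuranishi}

From now on $X_0=(M,J_0)$ and $\om$ are as in Theorem \ref{thm:main}, and $\ka_0=[\om]$. Let $K$ be the identity component of the group of holomorphic isometries. We identify its Lie algebra $\fk$ with $\fk^*$ by an invariant inner product $\langle\cdot,\cdot\rangle$. We start, as \cite{ST} does, from the polarised form of Kuranishi's theorem; see \cite[Section 2]{FS}, \cite[Lemma 6.1]{CS} and the map $\Phi_1$ in \cite[Section 3]{Sz}.

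\begin{proposition}\label{prop:slice}
There are a finite dimensional $K$-invariant complex subspace $V\subset T_{J_0}\cJ_\om$, orthogonal to $u\cdot J_0$ for every hamiltonian field $u$, a ball $B\subset V$ centred at $0$, and a $K$-equivariant holomorphic map
\[
\Phi:B\to\cJ_\om,\qquad x\mapsto J_x,
\]
with $\Phi(0)=J_0$ and $d\Phi_0$ the inclusion. Each $J_x$ is integrable, and the manifolds $X_x=(M,J_x)$ form a holomorphic family $\cX=B\times M\to B$ on which $K$ acts holomorphically. For any $\delta>0$, every sufficiently small polarised deformation of $(X_0,\ka_0)$ is isomorphic to some $(X_b,\ka_0)$ with $|b|<\delta$.
\end{proposition}

All the $J_x$ are integrable because the obstruction space of \cite{FS} lies between $H^2(X_0,\cO)=0$ and $H^2(X_0,TX_0)=0$ in an exact sequence.

For $u\in\fk$, define a self-adjoint endomorphism of $V$ by $A_ux=i\,u\cdot x$. We write $V_{\leq0}(u)$, $V_{\geq0}(u)$ and $V_{>0}(u)$ for the sums of its eigenspaces with eigenvalues of the indicated sign. Define an equivariant quadratic map $\nu:V\to\fk$ by
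\[
\langle\nu(x),u\rangle=(A_ux,x).
\]
We call $v\in\fk$ \emph{integral} if $\exp(2\pi v)=1$. For $x,y\in B$, we write $x\sim y$ if there is a biholomorphism $X_x\to X_y$ inducing the identity on $H^2(M,\R)$. As $K$ is connected, $x\sim kx$ for all $k\in K$.

\begin{lemma}\label{lem:orbits}
Let $x\in B$.
\begin{enumerate}[(a)]
\item If $\xi\in\fk$ and $e^{A_\xi}x\in B$, then $x\sim e^{A_\xi}x$.
\item Let $v$ be integral with $x\in V_{\leq0}(v)$, let $x_0$ be the projection of $x$ to $\ker A_v$, and let $\ka$ be K\"ahler on all fibres of $\cX$. Then $(X_x,\ka)$ has a regular test configuration with $\DF=\Fut_\ka(X_{x_0},v)$. If it is a product, then $x\sim x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I$ be the complex structure of $\cX$. The holomorphic vector field $I\xi$ on $\cX$ covers the linear field $A_\xi$ on $B$. The path $e^{tA_\xi}x$, $t\in[0,1]$, stays in $B$ because its squared norm is convex. Since the fibres are compact, the flow of $I\xi$ exists above this path, and it gives the required map.

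(b) Write $x=\sum_{l\geq0}x_l$ with $A_vx_l=-lx_l$. The curve $\tau\mapsto\sum_l\tau^lx_l$ maps a disc $\Delta$ of radius larger than $1$ into $B$, equivariantly for the circle generated by $v$. Pulling back $\cX$ gives a family $\Delta\times M\to\Delta$ with a holomorphic circle action. As in (a), the flows of $v$ and $Iv$ identify it with $X_x\times(\Delta\setminus0)$ away from $0$. Gluing in $X_x\times\CC^*$ gives a $\CC^*$-equivariant family $\cY\to\CC$ with central fibre $X_{x_0}$, which we polarise by $\ka\in H^2(M,\R)=H^2(\cY,\R)$. A trivialisation of $\cY$ gives a biholomorphism $Y_1\to Y_0$ compatible with restriction from $H^2(\cY,\R)$, so that $x\sim x_0$.
\end{proof}

\section{Reduction to finite dimensions}
\label{sec:reduction}

In this section $U$ is a neighbourhood of $\ka_0$ in $H^2(M,\R)$. We shrink $U$ and $B$ whenever necessary.

\subsection{The fibrewise equation}

Let $\om'_{\ka,x}$ be the harmonic representative of $\ka$ for the K\"ahler metric $g_x=\om(\cdot,J_x\cdot)$. It depends smoothly on $(\ka,x)$, as the space of harmonic $2$-forms has constant dimension. It has type $(1,1)$ on $X_x$, as $h^{0,2}(X_x)=0$. Since $\om'_{\ka_0,x}=\om$, it is K\"ahler for $(\ka,x)\in U\times B$. Finally, $k_*\om'_{\ka,x}=\om'_{\ka,kx}$ for $k\in K$.

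Let $L$ be the Lichnerowicz operator of $(X_0,\om)$, let $N=\ker L$, and let $\Pi$ be the $L^2(\om^n)$-projection onto $N^\perp$. The map
\[
(\ka,x,\phi)\longmapsto\Pi\scal(J_x,\om'_{\ka,x}+dd^c_x\phi)\in C^{0,\gamma}\cap N^\perp,
\qquad\phi\in C^{4,\gamma}\cap N^\perp,
\]
is smooth and $K$-equivariant near $(\ka_0,0,0)$. It vanishes at that point, where its derivative in $\phi$ is the isomorphism $-L$. By the implicit function theorem it has a unique small zero $\phi_{\ka,x}$, depending smoothly on $(\ka,x)\in U\times B$. Setting $\om_{\ka,x}=\om'_{\ka,x}+dd^c_x\phi_{\ka,x}$, we have
\begin{equation}\label{eq:inN}
s_{\ka,x}:=\scal(J_x,\om_{\ka,x})-\hat s_\ka\in N,
\end{equation}
where $\hat s_\ka$ is the average scalar curvature of the class $\ka$. The K\"ahler forms $\om_{\ka,x}$ are smooth by elliptic regularity, and $k_*\om_{\ka,x}=\om_{\ka,kx}$ by uniqueness.

\subsection{The obstruction map}

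An element $u\in\fk$ need not preserve $\om_{\ka,x}$. As a substitute for its hamiltonian we use
\[
h_u^{\ka,x}=-G\,d^*(\iota_u\om_{\ka,x}),
\]
where $d^*$ and the Green operator $G$ of $d^*d$ are those of the fixed metric $g_0$. This function is a hamiltonian of $u$ whenever $u$ does preserve $\om_{\ka,x}$. Define $\mu_\ka:B\to\fk$, depending smoothly on $(\ka,x)$, by
\[
\langle\mu_\ka(x),u\rangle=\int_Mh_u^{\ka,x}\,s_{\ka,x}\,\om_{\ka,x}^n .
\]

\begin{lemma}\label{lem:zero}
If $\mu_\ka(x)=0$, then $\om_{\ka,x}$ is a cscK metric on $X_x$.
\end{lemma}

\begin{proof}
The linear map $N\to\R\oplus\fk^*$ given by
\[
f\longmapsto\Big(\int_Mf\,\om_{\ka,x}^n,\ \ u\mapsto\int_Mh_u^{\ka,x}f\,\om_{\ka,x}^n\Big)
\]
is injective at $(\ka_0,0)$, because $N$ is spanned by $1$ and the $h_u$. It is therefore injective on $U\times B$, after shrinking. It sends $s_{\ka,x}$ to $(0,\mu_\ka(x))$.
\end{proof}

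\begin{lemma}\label{lem:properties}
Set $F_\ka=\Fut_\ka(X_0,\cdot)\in\fk^*$. Then:
\begin{enumerate}
\item[$(P_1)$] $\mu_\ka$ is $K$-equivariant;
\item[$(P_2)$] $\langle\mu_\ka(x),u\rangle=F_\ka(u)$ whenever $A_ux=0$;
\item[$(P_3)$] $\mu_{\ka_0}(x)=\nu(x)+O(|x|^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every step of the construction is equivariant, which gives $(P_1)$.

If $A_ux=0$, the torus generated by $u$ preserves $(J_x,\om_{\ka,x})$, and so $\langle\mu_\ka(x),u\rangle=\Fut_\ka(X_x,u)$. The same torus preserves the path $(J_{tx},\om'_{\ka,tx})$, $t\in[0,1]$. Thus $(P_2)$ follows from Lemma \ref{lem:futaki}.

For $(P_3)$, put $\sigma(x)=\scal(J_x,\om)-\hat s_{\ka_0}$. Since $V$ is complex and orthogonal to $u\cdot J_0$ for all hamiltonian $u$, formula \eqref{eq:FD} gives $d\sigma_0=0$. Differentiating the equation for $\phi_{\ka_0,x}$ at $x=0$, we get $\phi_{\ka_0,x}=O(|x|^2)$. Hence
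\[
s_{\ka_0,x}=\sigma(x)-L\phi_{\ka_0,x}+O(|x|^3)=O(|x|^2).
\]
Let $u\in\fk$ and $h_u=h_u^{\ka_0,0}$. As $h_u^{\ka_0,x}\om_{\ka_0,x}^n=h_u\om^n+O(|x|)$ and $Lh_u=0$,
\[
\langle\mu_{\ka_0}(x),u\rangle=\int_Mh_u\,\sigma(x)\,\om^n+O(|x|^3).
\]
The last integral vanishes at $x=0$. Since $\Phi$ is equivariant and holomorphic, \eqref{eq:FD} shows that its derivative at $x$ in the direction $y$ is
\[
2\big(d\Phi_x(A_ux),d\Phi_x(y)\big)=2(A_ux,y)+O(|x|^2|y|).
\]
It therefore equals $(A_ux,x)+O(|x|^3)$.
\end{proof}

\section{Solving the reduced problem}
\label{sec:solving}

Until Section \ref{sec:proof} we use nothing about $\mu_\ka$ except its smoothness and $(P_1)$--$(P_3)$. Note that $F_\ka=\mu_\ka(0)$ is $\Ad$-invariant.

\subsection{Two inequalities}

Fix a maximal torus $T\subset K$ with Lie algebra $\ft$. Decompose $V=\bigoplus_mV^m$ into weight spaces, so that $A_u=m(u)$ on $V^m$ for $u\in\ft$, and write $x=\sum_mx^m$ accordingly. The set
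\[
\{u\in\ft:\ x\in V_{\leq0}(u)\}=\{u\in\ft:\ m(u)\leq0\text{ whenever }x^m\neq0\}
\]
is a rational polyhedral cone, and only finitely many cones arise as $x$ varies in $V$. Choosing integral generators for each of them, we obtain a finite set $\Gamma=-\Gamma$ of integral elements of $\ft$ such that
\begin{equation}\label{eq:generators}
\parbox{0.8\textwidth}{if $u\in\ft$ and $x\in V_{\leq0}(u)$, then $u$ is a non-negative combination of elements $v\in\Gamma$ with $x\in V_{\leq0}(v)$.}
\end{equation}
By symmetry, the same holds with $V_{\geq0}$ in place of $V_{\leq0}$.

The first inequality replaces the convexity that a genuine moment map would provide.

\begin{lemma}\label{lem:sign}
After shrinking $U$, there is $r>0$ such that
\[
\langle\mu_\ka(x),u\rangle\geq F_\ka(u)
\]
for all $\ka\in U$, $u\in\fk$ and $x\in V_{\geq0}(u)$ with $|x|\leq r$.
\end{lemma}

\begin{proof}
By $(P_1)$ we may assume $u\in\ft$. The inequality is linear in $u$, so by \eqref{eq:generators} we may assume $u\in\Gamma$. As $\Gamma$ is finite, it is enough to find $U$ and $r$ for one fixed $u$.

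Let $f=\langle\mu_\ka,u\rangle$. By $(P_3)$, for $\ka=\ka_0$ the Hessian of $f$ at $0$ is $2(A_u\cdot,\cdot)$, which is positive definite on $V_{>0}(u)$. Choose $U$ and $r$ so that the Hessian stays positive on $V_{>0}(u)$ for $\ka\in U$, at all points of norm at most $r$. Write $x=x_0+x_+$ with $x_0\in\ker A_u$ and $x_+\in V_{>0}(u)$. Then $t\mapsto f(x_0+tx_+)$ is convex on $[0,1]$.

The flow of $u$ preserves $f$ and fixes $x_0$. Hence $df_{x_0}$ vanishes on $u\cdot V=A_uV$, which contains $x_+$. Our convex function thus has derivative zero at $t=0$, so $f(x)\geq f(x_0)$. Finally $f(x_0)=F_\ka(u)$ by $(P_2)$.
\end{proof}

The second inequality will keep the solution inside $B$. It is a form of a known properness property of $\nu$ (compare \cite{Nee}), and it has a direct proof.

\begin{lemma}\label{lem:confine}
There is $C\geq1$ such that $|x|^2\leq C(|\nu(x)|+|b|^2)$ whenever $x=e^{A_\xi}b$ with $b\in V$ and $\xi\in\fk$.
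\end{lemma}

\begin{proof}
Otherwise, by homogeneity, there are $x_j=e^{A_{\xi_j}}b_j$ with $|x_j|=1$, $\nu(x_j)\to0$ and $b_j\to0$. Acting by $K$ and passing to a subsequence, we may assume that $\xi_j\in\ft$ and $x_j\to x$. Then $|x|=1$ and $\nu(x)=0$, so $\sum_m|x^m|^2m=0$. It follows that the continuous function
\[
P(y)=\prod_{m\,:\,x^m\neq0}|y^m|^{|x^m|^2}
\]
is invariant under $e^{A_\xi}$ for all $\xi\in\ft$. Thus $P(x)=\lim P(x_j)=\lim P(b_j)=0$. But $P(x)>0$ by definition.
\end{proof}

\subsection{Finding a zero}

\begin{proposition}\label{prop:brouwer}
After shrinking $U$, there is $\delta>0$ with the following property. Let $\ka\in U$ and $|b|<\delta$. Let $S\subset K$ be a torus fixing $b$, with Lie algebra $\fs$, and let $\fz$ be the centraliser of $\fs$ in $\fk$. Assume that
\begin{equation}\label{eq:stable}
F_\ka|_{\fs}=0,\qquad F_\ka(u)>0\quad\text{for all }u\in\fz\setminus\fs\text{ with }b\in V_{\leq0}(u).
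\end{equation}
Then there is $\xi\in\fk$ such that $e^{A_\xi}b\in B$ and $\mu_\ka(e^{A_\xi}b)=0$.
\end{proposition}

\begin{proof}
Take $r$ and $C$ from the two lemmas, and set $\delta^2=r^2/(2C)$. By $(P_3)$, decreasing first $r$ and then $U$, we may assume that $E=\mu_\ka-\nu$ satisfies $|E|<\delta^2$ on the ball $\{|x|\leq r\}\subset B$, for every $\ka\in U$.

\smallskip
\textbf{Step 1: extension to $V$.} Let $x\mapsto\hat x$ be the radial retraction of $V$ onto $\{|x|\leq r\}$, and put
\[
\tilde\mu(x)=\nu(x)+E(\hat x).
\]
This map is continuous and equivariant, and it equals $\mu_\ka$ for $|x|\leq r$. If it vanishes at $x=e^{A_\xi}b$, then $|\nu(x)|<\delta^2$, so $|x|^2<2C\delta^2=r^2$ by Lemma \ref{lem:confine}. It is thus enough to find a zero of $\Psi(\xi)=\tilde\mu(e^{A_\xi}b)$.

\smallskip
\textbf{Step 2: Brouwer's theorem.} Let $\fp=\fz\cap\fs^\perp$. For $\xi\in\fp$, the points $x=e^{A_\xi}b$ and $\hat x$ are fixed by $S$. Hence $\Psi(\xi)$ lies in $\fz$ by equivariance, and it is orthogonal to $\fs$ by $(P_2)$ and \eqref{eq:stable}. So $\Psi$ maps $\fp$ to $\fp$.

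Suppose that $\Psi$ has no zero on $\fp$; in particular $\fp\neq0$. For each integer $j\geq1$, the map $-j\Psi/|\Psi|$ has a fixed point in the closed ball of radius $j$ in $\fp$. This point is $ju_j$ for a unit vector $u_j\in\fp$, and $\langle\Psi(ju_j),u_j\rangle<0$. With $A_j=A_{u_j}$ and $x_j=e^{jA_j}b$, this reads
\begin{equation}\label{eq:inward}
(A_jx_j,x_j)+\langle E(\hat x_j),u_j\rangle<0 .
\end{equation}
Passing to a subsequence, $u_j\to u$ and $\hat x_j\to y$, where $u\in\fp$ is a unit vector and $|y|\leq r$.

\smallskip
\textbf{Step 3: $F_\ka(u)>0$.} The function $t\mapsto(A_je^{tA_j}b,e^{tA_j}b)$ is non-decreasing, and by \eqref{eq:inward} it is less than $\delta^2$ at $t=j$. Letting $j\to\infty$ with $t$ fixed, we find that $(A_ue^{tA_u}b,e^{tA_u}b)\leq\delta^2$ for all $t$. Therefore $b\in V_{\leq0}(u)$, and \eqref{eq:stable} gives $F_\ka(u)>0$.

\smallskip
\textbf{Step 4: $F_\ka(u)\leq0$.} Write $A=A^+-A^-$ for the decomposition of a self-adjoint operator into its positive and negative parts, which depend continuously on $A$. Since $\lambda e^{-2j\lambda}\leq1/j$ for $\lambda\geq0$, and $\hat x_j=c_jx_j$ with $0<c_j\leq1$,
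\[
0\leq(A_j^-\hat x_j,\hat x_j)\leq(A_j^-x_j,x_j)\leq|b|^2/j .
\]
In the limit $(A_u^-y,y)=0$, that is, $y\in V_{\geq0}(u)$. Moreover,
\[
(A_j\hat x_j,\hat x_j)\leq(A_j^+x_j,x_j)\leq(A_jx_j,x_j)+|b|^2/j .
\]
Together with \eqref{eq:inward}, this gives $\langle\mu_\ka(\hat x_j),u_j\rangle<|b|^2/j$. By Lemma \ref{lem:sign},
\[
F_\ka(u)\leq\langle\mu_\ka(y),u\rangle\leq0,
\]
which contradicts Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $U$ and $\delta$ from Proposition \ref{prop:brouwer}. By Proposition \ref{prop:slice} we may assume that $X=X_{b'}$ with $|b'|<\delta$. Consider all pairs $(b,S)$ where $|b|<\delta$, $b\sim b'$ and $S\subset K$ is a torus fixing $b$. Choose one with $\dim S$ maximal. Acting by $K$, we may assume that $S\subset T$, and since $b\sim b'$ we may replace $X$ by $X_b$.

Let $\fs$ be the Lie algebra of $S$, and let $Z$ be the centraliser of $S$ in $K$, with Lie algebra $\fz$. Set
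\[
\{v_1,\dots,v_\ell\}=\{v\in\Gamma\setminus\fs:\ kb\in V_{\leq0}(v)\text{ for some }k\in Z\}.
\]
These data do not depend on $\ka$.

\smallskip
(i)$\Rightarrow$(ii). This is the general fact recalled in Proposition \ref{prop:converse}.

\smallskip
(ii)$\Rightarrow$(iii). Let $v\in\ft$ be integral, and let $k\in Z$ be such that $x=kb$ lies in $V_{\leq0}(v)$. By Lemma \ref{lem:orbits}(b), $(X,\ka)\simeq(X_x,\ka)$ has a regular test configuration with
\[
\DF=\Fut_\ka(X_{x_0},v)=\langle\mu_\ka(x_0),v\rangle=F_\ka(v),
\]
where the last equality is $(P_2)$. So $F_\ka(v)\geq0$. Applying this to $\pm v$ for integral $v\in\fs$ shows that $F_\ka|_\fs=0$. If $v=v_j$, the point $x_0$ is fixed by the torus generated by $S$ and $v$, whose dimension is $\dim S+1$. As $|x_0|\leq|b|<\delta$, maximality gives $x_0\not\sim b$. The test configuration is then not a product, so $F_\ka(v_j)>0$.

\smallskip
(iii)$\Rightarrow$(i). We check \eqref{eq:stable}. Let $u\in\fz\setminus\fs$ with $b\in V_{\leq0}(u)$. Since $T$ is a maximal torus of $Z$, there is $k\in Z$ with $u'=\Ad_ku\in\ft\setminus\fs$, and then $kb\in V_{\leq0}(u')$. By \eqref{eq:generators}, $u'$ is a non-negative combination of the $v_j$ and of elements of $\fs$. Some $v_j$ has a positive coefficient, because $u'\notin\fs$. Hence $F_\ka(u)=F_\ka(u')>0$.

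Proposition \ref{prop:brouwer} now provides $x=e^{A_\xi}b\in B$ with $\mu_\ka(x)=0$. By Lemma \ref{lem:zero}, $X_x$ has a cscK metric in $\ka$, and by Lemma \ref{lem:orbits}(a) so does $X$. \qed

\subsection{Walls and chambers}

The set $\Gamma$ depends only on the representation $V$. The same finitely many walls therefore serve for all small deformations.

\begin{corollary}
For $\ka\in U$, the set of $b$ with $|b|<\delta$ such that $X_b$ has a cscK metric in $\ka$ depends only on the signs (positive, zero or negative) of the numbers $\Fut_\ka(X_0,v)$, $v\in\Gamma$.
\end{corollary}

\begin{proof}
In view of (iii), it is enough to see that the space $\fs$ of Section \ref{sec:proof} is spanned by $\Gamma\cap\fs$. By maximality, $\fs=\{u\in\ft:A_ub=0\}$. This is the smallest face of the cone $\{u\in\ft:b\in V_{\leq0}(u)\}$, so it is generated by those generators of the cone that it contains.
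\end{proof}

\appendix
\section{CscK implies $K$-polystable}
\label{sec:appendix}

For rational classes the following statement goes back to \cite[Theorem 1.6]{BDL}; see \cite{SD} for the K\"ahler setting. We follow the usual route through the Mabuchi functional $\cM$, whose variation along $\eta+dd^c\psi_t$ is $-\int\dot\psi_t(\scal-\hat s)(\eta+dd^c\psi_t)^n$.

\begin{proposition}\label{prop:converse}
Let $X$ be a compact K\"ahler manifold with $h^{0,1}(X)=h^{0,2}(X)=0$. If $\ka$ contains a cscK metric $\eta$, then $(X,\ka)$ is $K$-polystable.
\end{proposition}

\begin{proof}
We use \cite[Theorem 1.5]{BDL}, together with the equivalence of Aubin's functionals $I$ and $J$. It provides $c,D>0$ such that every K\"ahler metric $\eta'\in\ka$ satisfies
\begin{equation}\label{eq:coercive}
\cM(\eta')\geq c\inf_{g\in\Aut_0(X)}I(g^*\eta')-D,
\end{equation}
where $I(\eta+dd^c\psi)=\int_X\psi\,(\eta^n-(\eta+dd^c\psi)^n)$.

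Let $(\cY,\cA)$ be a regular test configuration with action $\rho$. By Remark \ref{rem:form} and averaging, $\cA$ contains a circle-invariant closed $(1,1)$-form $\Om$ that is positive on the fibres. Since $b_1(\cY)=0$, the generator $u$ of the circle satisfies $\iota_u\Om=-dh$ for some function $h$. The metrics $\om_t=\rho(e^{-t})^*\Om$ on $X=Y_1$ satisfy $\dot\om_t=-dd^c(h\circ\rho(e^{-t}))$. Hence
\[
\frac{d}{dt}\cM(\om_t)=\int_{Y_{e^{-t}}}h\,(\scal-\hat s)\,\Om^n=\DF(\cY,\cA)+O(e^{-t}).
\]
As $\cM$ is bounded below, $\DF(\cY,\cA)\geq0$.

Suppose that $\DF(\cY,\cA)=0$. Then $\cM(\om_t)$ is bounded for $t\geq0$. By \eqref{eq:coercive} there are biholomorphisms $f_t:X\to Y_{e^{-t}}$ such that $\eta_t=f_t^*\Om=\eta+dd^c\psi_t$ has $I(\eta_t)$ bounded. The $\eta_t$ are isometric to members of a compact smooth family, so their curvatures are uniformly bounded and their Green functions are uniformly bounded below. Write $\Delta_\beta=\tr_\beta dd^c$. Since $\Delta_\eta\psi_t>-n$ and $\Delta_{\eta_t}\psi_t<n$, Green's formula bounds $\sup\psi_t$ above by the $\eta^n$-average of $\psi_t$, and $\inf\psi_t$ below by its $\eta_t^n$-average, up to uniform constants. The bound on $I(\eta_t)$ thus bounds the oscillation of $\psi_t$.

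Let $(\beta,\beta',\psi)$ be either $(\eta_t,\eta,\psi_t)$ or $(\eta,\eta_t,-\psi_t)$. The Chern--Lu inequality $\Delta_\beta\log\tr_\beta\beta'\geq-C-C\tr_\beta\beta'$ holds with a uniform $C$, and gives
\[
\Delta_\beta\big(\log\tr_\beta\beta'-(C+1)\psi\big)\geq\tr_\beta\beta'-C-n(C+1).
\]
By the maximum principle, $\tr_\beta\beta'$ is uniformly bounded. So the $f_t$ are uniformly bi-Lipschitz, and along a sequence $t\to\infty$ they converge to a biholomorphism $X\to Y_0$.

All the fibres of $\cY$ are now isomorphic, so $\cY$ is holomorphically trivial over a small disc $\Delta$ about $0$, by the Fischer--Grauert theorem (\cite{FG}). In particular $\partial_\tau$ has a holomorphic lift $w$ there. Replacing $w$ by the average of $e^{-i\theta}\rho(e^{i\theta})_*w$, we may assume that $\rho(e^{i\theta})_*w=e^{i\theta}w$. The flow of $w$ then gives a circle-equivariant isomorphism $Y_0\times\Delta\to\cY|_\Delta$. It extends by the $\CC^*$-action to an equivariant isomorphism $Y_0\times\CC\to\cY$, so $\cY$ is a product.
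\end{proof}

\end{document}
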